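\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sy}{\mathcal{S}}

\begin{document}

\title[Operators of type $(\rho,\delta)$ between function spaces]{Pseudo-differential operators of type $(\rho,\delta)$ between Triebel-Lizorkin and Besov spaces: the full range for $\rho<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0\le\rho<1$ and $0\le\delta\le1$ we determine all orders $m$ and all pairs $X,Y$ of Triebel-Lizorkin or Besov spaces such that every operator with symbol in $\Sy^m_{\rho,\delta}$ maps $X$ into $Y$. All endpoints are included. For $\delta<1$ the endpoint estimates require only finite regularity of the symbol, and for $\rho>0$ our regularity thresholds cannot be lowered.
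\end{abstract}

\maketitle

\section{\textbf{Introduction and main results}}

We write $S$ and $S'$ for the Schwartz functions and the tempered distributions on $\R^d$, $e(\theta):=e^{2\pi i\theta}$, and $\widehat f(\xi):=\int f(x)e(-\langle x,\xi\rangle)dx$. The spectrum of $f$ is the support of $\widehat f$. H\"ormander's class $\Sy^m_{\rho,\delta}$ and the associated operators are defined by
\[
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\le C_{\alpha,\beta}(1+|\xi|)^{m-\rho|\alpha|+\delta|\beta|},\qquad
T_af(x):=\int a(x,\xi)\widehat f(\xi)e(\langle x,\xi\rangle)d\xi .
\]

Let $\widehat{\phi_0}$ be smooth and radially nonincreasing, equal to $1$ for $|\xi|\le5/4$ and to $0$ for $|\xi|\ge3/2$. Put $\widehat{\phi_k}(\xi):=\widehat{\phi_0}(2^{-k}\xi)-\widehat{\phi_0}(2^{1-k}\xi)$ for $k\ge1$, and $f_k:=\phi_k*f$. Let $\D_j$ be the set of dyadic cubes of side $2^{-j}$. For $0<p,q\le\infty$ and $s\in\R$ the Besov and Triebel-Lizorkin quasi-norms are
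\begin{gather*}
\|f\|_{B_p^{s,q}}:=\|\{2^{ks}f_k\}\|_{l^q(L^p)},\qquad
\|f\|_{F_p^{s,q}}:=\|\{2^{ks}f_k\}\|_{L^p(l^q)}\quad(p<\infty),\\
\|f\|_{F_\infty^{s,q}}:=\sup_{j\ge0,\ P\in\D_j}\Big(\frac1{|P|}\int_P\sum_{k\ge j}|2^{ks}f_k|^q\Big)^{1/q},\qquad F_\infty^{s,\infty}:=B_\infty^{s,\infty}.
\end{gather*}

The boundedness of $T_a$ on $L^2$, $L^p$ and $h^p$ at the critical order goes back to Calder\'on and Vaillancourt \cite{CV}, Fefferman \cite{Fe}, and P\"aiv\"arinta and Somersalo \cite{PS}. Building on Pramanik, Rogers and Seeger \cite{PRS} and on Christ and Seeger \cite{CS}, Park proved the following theorem, together with its sharpness and a Besov analogue.

\begin{theoremA}[\cite{P}]
Let $0<\rho<1$, $a\in\Sy^m_{\rho,\rho}$ and $m\le s_1-s_2-d(1-\rho)|1/2-1/p|$. In the case of equality assume that $t\ge p$ if $p\le2$, and that $q\le p$ if $p\ge2$. Then $T_a$ maps $F_p^{s_1,q}$ into $F_p^{s_2,t}$.
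\end{theoremA}

The case $\rho=0$ was added in \cite{P0}. For $\rho<\delta<1$ there are estimates on Lebesgue and Hardy spaces by H\"ormander \cite{Ho}, Hounie \cite{Hou}, \'Alvarez and Hounie \cite{AH}, and Wang \cite{W}. For $\delta=1$ see Rodino \cite{Ro}, Kenig and Staubach \cite{KS}, and Guo and Zhu \cite{GZ}. Israelsson, Mattsson and Staubach \cite{IMS} obtained Triebel-Lizorkin and Besov bounds, with the same $p$ on both sides, for Fourier integral operators with amplitudes in general H\"ormander classes. Symbols of finite regularity were studied by Miyachi \cite{Mi}, Sugimoto \cite{Su} and Marschall \cite{Ma}.

In this paper we solve the problem for all $\rho<1$, all $\delta\le1$, and arbitrary spaces
\[
X\in\{B_p^{s_1,q},F_p^{s_1,q}\},\qquad Y\in\{B_r^{s_2,t},F_r^{s_2,t}\},\qquad 0<p,q,r,t\le\infty,\quad s_1,s_2\in\R .
\]
We write $X=B$, $Y=F$, and so on, to indicate the type. Put $a_k(x,\xi):=a(x,\xi)\sum_{|j-k|\le1}\widehat{\phi_j}(\xi)$, and define $T_af_k$ by integrating $f_k$ against the kernel of $T_{a_k}$. We say that $T_a$ \emph{maps $X$ into $Y$} if, for every $f\in X$, the series $T_af:=\sum_kT_af_k$ converges in $S'$ and $\|T_af\|_Y\lesssim\|f\|_X$. On $S$ this is the operator defined above.

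Set
\begin{gather*}
p_1:=\max\{p,1\},\qquad p_2:=\min\{p,2\},\qquad r_2:=\max\{r,2\},\\
\gamma:=d(1/p-1/r),\qquad \sigma:=d(1/r-1/p_1).
\end{gather*}
If $X=B$ let $q_0=q^*:=q$, and if $Y=B$ let $t_0=t^*:=t$. If $X=F$ let $q_0:=p$ and
\[
q^*:=\begin{cases}p&\text{if $p<2$, or if $2<p<r$ and $\rho>0$,}\\ \max\{p,q\}&\text{otherwise.}\end{cases}
\]
If $Y=F$ let $t_0:=r$ and
\[
t^*:=\begin{cases}r&\text{if $r>2$ and $\delta<1$,}\\
r&\text{if $p<r<\infty$, $\rho>0$, and either $r\ne2$ or $\delta>\rho$,}\\ \min\{r,t\}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{main}
Let $0\le\rho,\delta<1$, $p\le r$, $a\in\Sy^m_{\rho,\delta}$, and
\[
m_c:=s_1-s_2-\rho\gamma-\frac{d(1-\rho)}{p_2}+\frac{d(1-\max\{\rho,\delta\})}{r_2}.
\]
Then $T_a$ maps $X$ into $Y$ if $m<m_c$, or if $m=m_c$ and $q^*\le t^*$.
\end{theorem}

When $\delta=1$ the answer depends on $s_2$ and not only on $s_1-s_2$. It involves three conditions.
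\begin{itemize}
\item[(High)] $q^*\le t^*$, with one exception. If $X=F$, $Y=F$, and either $2<p=r<\infty$, or $\rho=0$ and $p\ge2$, then (High) means $\max\{q,2\}\le t$.
\item[(Low)] $q_0\le\min\{1,r\}$.
\item[(Zero)] $t\ge2$ if $Y=F$, and $t\ge r_2$ if $Y=B$.
\end{itemize}

\begin{theorem}\label{forbidden}
Let $0\le\rho<\delta=1$, $p\le r$, $a\in\Sy^m_{\rho,1}$, and
\[
m_c:=s_1-\max\{s_2,\rho s_2,\rho\sigma\}-\rho\gamma-\frac{d(1-\rho)}{p_2}.
\]
Then $T_a$ maps $X$ into $Y$ if $m<m_c$, or if $m=m_c$ and we are in one of the following cases.
\begin{enumerate}[\upshape(a)]
\item $s_2>\max\{0,\rho\sigma\}$, and \textup{(High)} holds.
\item $s_2=\rho\sigma>0$, and \textup{(High)} and \textup{(Low)} hold.
\item $\rho=0$ and $s_2<0$, or $\rho>0$ and $s_2<\min\{\sigma,\rho\sigma\}$; and \textup{(Low)} holds.
\item $\rho=0$, $s_2=0$, and \textup{(Low)} and \textup{(Zero)} hold.
\item $\rho>0$, $\sigma<s_2=0$, \textup{(Zero)} holds, $q^*\le r$ if $r<\infty$, and $q^*\le1$ if $r=\infty$.
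\item $\rho>0$, $\sigma<s_2<0$, and $q^*\le t_0$.
\item $\rho>0$, $s_2=\sigma\le0$, \textup{(Low)} holds, and $L^{p_1}\hookrightarrow Y$.
\end{enumerate}
\end{theorem}

For given $\rho,p,r$, every real $s_2$ lies in exactly one of these seven ranges.

Theorem \ref{main} does not need a smooth symbol. Let $S_n$, $n\in\Z$, denote convolution in $x$ with $2^{nd}\phi_0(2^n\cdot)$. For $\lambda,\mu>0$ put $|b|_k:=\sup_x\|b(x,2^{\rho k}\cdot)\|_{B_\infty^{\mu,\infty}}$, and let $\Sy^m_{\rho,\delta}(\lambda,\mu)$ consist of the continuous $a$ such that
\begin{equation}\label{class}
|a_k|_k\lesssim2^{km},\qquad |a_k-S_na_k|_k\lesssim2^{km-\lambda(n-\delta k)}\qquad(k\ge0,\ n\in\Z).
\end{equation}
These symbols have H\"older-Zygmund regularity $\lambda$ in $x$ and $\mu$ in $\xi$. By Taylor's formula $\Sy^m_{\rho,\delta}\subset\Sy^m_{\rho,\delta}(\lambda,\mu)$ for all $\lambda,\mu$.

\begin{theorem}\label{rough}
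Let $0\le\rho\le\delta<1$, $p\le r$, $m=m_c$ and $q^*\le t^*$. Suppose that
\begin{equation}\label{reg}
\begin{gathered}
\lambda>\lambda_0:=d/r_2,\qquad \mu>\mu_0:=d/r+d(1/2-1/p)_+,\\
\rho\max\{s_2,\sigma,\mu_0-\mu\}-(1-\delta)(\lambda-\lambda_0)<s_2<\lambda .
\end{gathered}
\end{equation}
Then $T_a$ maps $X$ into $Y$ for every $a\in\Sy^m_{\rho,\delta}(\lambda,\mu)$.
\end{theorem}

\begin{remark}
Theorem A is the case $p=r$, $\delta=\rho>0$, $X=F$, $Y=F$ of Theorem \ref{main}. For $p=r$ the numbers $\lambda_0$ and $\mu_0$ are the thresholds familiar from Miyachi's work on $L^p$ and $h^p$. Off the diagonal the type $(\rho,\delta)$ affects the admissible $q$ and $t$. For example, let $p<2$ and $\delta<1$. The critical estimate $F_p^{s_1,q}\to F_2^{s_2,t}$ holds for every $t$ if $0<\rho<\delta$, but only for $t\ge p$ if $\rho=0$ or $\delta\le\rho$.
\end{remark}

The conditions of Theorems \ref{main} and \ref{forbidden} are also necessary.

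\begin{theorem}\label{sharp}
Let $0\le\rho<1$ and $0\le\delta\le1$. Suppose that each $a\in\Sy^m_{\rho,\delta}$ satisfies $\|T_af\|_Y\le C_a\|f\|_X$ for all $f\in S$. Then $p\le r$, and the parameters satisfy one of the conditions of Theorem \ref{main} if $\delta<1$, and one of the conditions of Theorem \ref{forbidden} if $\delta=1$.
\end{theorem}

\begin{theorem}\label{sharp2}
Let $0<\rho\le\delta<1$, $p\le r$ and $m=m_c$. If $T_a$ maps $X$ into $Y$ for every $a\in\Sy^m_{\rho,\delta}(\lambda,\mu)$, then all four inequalities in \eqref{reg} hold in non-strict form.
\end{theorem}

Section \ref{prelim} contains the preliminary estimates. Theorems \ref{main} and \ref{rough} are proved in Section \ref{pf1}, and Theorem \ref{forbidden} in Section \ref{pf2}. The examples for Theorems \ref{sharp} and \ref{sharp2} are constructed in Section \ref{examples}. Section \ref{last} records what is not covered.

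\section{\textbf{Preliminary results}}\label{prelim}

From now on $\rho\le\delta$. This is no loss: $\Sy^m_{\rho,\delta}\subset\Sy^m_{\rho,\rho}$ for $\delta<\rho$, and our examples for $\delta=\rho$ are independent of $x$. We put
\begin{gather*}
\rho_k:=\lfloor\rho k\rfloor,\quad \delta_k:=\lfloor\delta k\rfloor,\quad \Lambda_k:=2^{kd(1-\rho)},\quad\Gamma_k:=2^{kd(1-\delta)},\\
A_k:=2^{k(m-s_1)}\Lambda_k^{1/p_2},\qquad \|g\|_{w,Q}:=|Q|^{-1/w}\|g\|_{L^w(Q)}.
\end{gather*}
The mixed norms defining $X$ and $Y$ are denoted by $\X$ and $\Y$, so that $\|f\|_X=\|\{2^{ks_1}f_k\}\|_\X$. The $\Y$-norm is at most the $l^{\min\{r,t\}}(L^r)$-norm. The letter $\epsilon$ denotes a positive constant which may change from line to line.

\subsection{Embeddings}
We use the following standard facts \cite{Tr,FJ}. The spaces increase with $q$, and $B_p^{s,\min\{p,q\}}\hookrightarrow F_p^{s,q}\hookrightarrow B_p^{s,\max\{p,q\}}$. One has $F_r^{0,2}=h^r$ for $r<\infty$, and $L^r\hookrightarrow F_r^{0,2}$ for $1<r\le\infty$. An $S'$-limit of a bounded sequence in $Y$ belongs to $Y$, with the same bound (the Fatou property). Finally, the Sobolev and Franke embeddings state that
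\begin{equation}\label{franke}
B_w^{s_2+d/w-d/r,\,t_0}\hookrightarrow Y\qquad(w<r);
\end{equation}
see \cite{Vy}, and \cite{Pm} for $Y=F_\infty^{s_2,t}$.

\subsection{Local $L^2$ averages}
All our estimates pass through $L^2$ averages of $f_k$ at the scale $2^{-\rho k}$. For $\rho=0$, amalgam norms of this kind were used in \cite{KMT}. For $M>0$ and $Q\in\D_{\rho_k}$ define
\begin{gather*}
E_kg(x):=\Big(2^{\rho kd}\int\frac{|g(y)|^2\,dy}{(1+2^{\rho k}|x-y|)^{2M}}\Big)^{1/2},\qquad H_k:=2^{ks_1}\Lambda_k^{1/2-1/p_2}E_kf_k,\\
\theta_{k,Q}:=2^{ks_1}\Lambda_k^{1/2-1/p_2}\|f_k\|_{2,Q},\qquad c_k(v):=2^{-\rho kd/p}\big\|\{\theta_{k,Q}\}_{Q\in\D_{\rho_k}}\big\|_{l^v},
\end{gather*}
and $h_k:=2^{-k\rho\gamma}H_k$. The number $c_k(v)$ is nonincreasing in $v$. Moreover
\begin{equation}\label{slow}
H_k(y)\le(1+2^{\rho k}|x-y|)^MH_k(x).
\end{equation}
Thus $H_k$ is comparable to a constant on each cube of $\D_{\rho_k}$, and $|\phi_j|*H_k\lesssim H_k$ for $j\ge\rho k$.

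\begin{lemma}\label{young}
Let $p\le v\le w\le\infty$. If $M>d/w+d(1/2-1/v)_+$, then
\begin{equation}\label{Hw}
\|H_k\|_{L^w}\lesssim2^{\rho kd(1/p-1/w)}c_k(v).
\end{equation}
Let $u=1$ if $w<1$, and let $\max\{v,1\}\le u\le w$ otherwise. If $M>d/\min\{u,w\}+d(1/2-1/v)_+$, then
\begin{equation}\label{conv}
\big\||\phi_j|*H_k\big\|_{L^w}\lesssim2^{(\rho k-j)_+d(1/w-1/u)}\,2^{\rho kd(1/p-1/w)}c_k(v).
\end{equation}
\end{lemma}

\begin{proof}
Identify $\D_{\rho_k}$ with $\Z^d$. Then $H_k^2$ is comparable to the convolution of $\{\theta_{k,Q}^2\}$ with $\{(1+|n|)^{-2M}\}$. The latter sequence lies in $l^s$ for $1/s=2/w+(1-2/v)_+$, so this convolution maps $l^{v/2}$ into $l^{w/2}$. This gives \eqref{Hw}, and also \eqref{conv} for $j\ge\rho k$.

Let $j<\rho k$. For $w\ge1$, Young's inequality bounds the left side of \eqref{conv} by $C2^{jd(1/u-1/w)}\|H_k\|_{L^u}$. For $w<1$, split the convolution integral into the cubes of $\D_{\rho_k}$ and use the subadditivity of the $w$-th power. This gives the bound $C2^{(\rho k-j)d(1/w-1)}\|H_k\|_{L^w}$. In both cases apply \eqref{Hw}.
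\end{proof}

\begin{lemma}\label{input}
Let $f\in X$.
\begin{enumerate}
\item $c_k(p)\lesssim2^{ks_1}\|f_k\|_{L^p}\lesssim\|f\|_X$.
\item If $X=B$ or $p<2$, then $\|\{c_k(p)\}\|_{l^{q_0}}\lesssim\|f\|_X$.
\item If $v=p=r$ or $p<v<r$, then $\|\{c_k(v)\}\|_{l^{q^*}}\lesssim\|f\|_X$.
\item Let $X=F$ and $M>d/2$. If $2<p<\infty$, or if $\rho=0$ and $p\ge2$, then $\|\{H_k\}\|_{L^p(l^{\max\{q,2\}})}\lesssim\|f\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p\ge2$ this is H\"older's inequality. For $p<2$ and $I\in\D_k$ put $b_I:=2^{ks_1}\sup_I|f_k|$. Then
\begin{equation}\label{disc}
c_k(p)^p\lesssim2^{-kd}\sum_{Q\in\D_{\rho_k}}\Big(\sum_{I\in\D_k,\,I\subset Q}b_I^2\Big)^{p/2}.
\end{equation}
The right side is at most $2^{-kd}\sum_{I\in\D_k}b_I^p$, and Peetre's maximal inequality \cite{Tr} gives (1).

(2) For $X=B$ use (1). Let $X=F$ and $p<2$. We use the level sets that underlie the atomic decomposition of \cite{FJ}. By Peetre's inequality, $G:=\sup_Ib_I\mathbf 1_I$ satisfies $\|G\|_{L^p}\lesssim\|f\|_X$. For $n\in\Z$ let $\mathcal J_n$ consist of the maximal cubes among those $I\in\bigcup_{k\ge0}\D_k$ with $b_I>2^n$. They are disjoint and contained in $\{G>2^n\}$, and $b_I^2\le4\sum_n4^n\#\{J\in\mathcal J_n:I\subset J\}$. Since $p/2<1$, \eqref{disc} gives
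\[
\sum_kc_k(p)^p\lesssim\sum_n2^{np}\sum_{J\in\mathcal J_n}\sum_k2^{-kd}\sum_{Q\in\D_{\rho_k}}\big(\#\{I\in\D_k:I\subset J\cap Q\}\big)^{p/2}.
\]
If $J\in\D_j$, only $k\ge j$ contribute. The counts add up over $Q$ to $2^{kd}|J|$, and each nonzero count equals $\nu_k:=2^{d(k-\max\{j,\rho_k\})}\ge2^{d(1-\rho)(k-j)}$. The sum over $k$ and $Q$ is therefore $|J|\sum_{k\ge j}\nu_k^{p/2-1}\lesssim|J|$. Hence the total is $\lesssim\|G\|_{L^p}^p$.

(4) Let $\mathcal M$ be the Hardy-Littlewood maximal operator and let $2<p<\infty$. If $q>2$, use $H_k^2\lesssim\mathcal M(|2^{ks_1}f_k|^2)$ and the Fefferman-Stein inequality. If $q\le2$, use $\int H_k^2\varphi\lesssim\int|2^{ks_1}f_k|^2\mathcal M\varphi$ and duality in $L^{p/2}$.

Let $\rho=0$ and $\tilde q:=\max\{q,2\}$. Minkowski's inequality gives $\|\{H_k\}\|_{l^{\tilde q}}\le E_0(\|\{2^{ks_1}f_k\}\|_{l^{\tilde q}})$, which settles $p=2$ and $p=q=\infty$. For $q<p=\infty$, Jensen's inequality gives
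\[
\sum_kH_k(x)^{\tilde q}\lesssim\int\sum_k|2^{ks_1}f_k(y)|^{\tilde q}(1+|x-y|)^{-2M}dy\lesssim\|f\|_{F_\infty^{s_1,\tilde q}}^{\tilde q}.
\]

(3) By (1) and (2), only the case $X=F$, $2<p<v$, $\rho>0$ remains. We follow Vyb\'iral's proof \cite{Vy} of the Jawerth embedding. Take $M=d$ and $G:=\sup_kH_k$, so that $\|G\|_{L^p}\lesssim\|f\|_X$ by (4). Let $G^*$ be its decreasing rearrangement and $\tau_k:=2^{-\rho_kd}$. The $n$-th largest $\theta_{k,Q}$ is $\lesssim G^*(n\tau_k/2)$. Since $p<v$,
\[
c_k(v)^p\lesssim\sum_{i\ge0}2^{-i(1-p/v)}\,2^i\tau_k\,G^*(2^{i-1}\tau_k)^p .
\]
Each value of $\rho_k$ is taken at most $1+1/\rho$ times, so the sum over $k$ is $\lesssim\|G\|_{L^p}^p$.
\end{proof}

\subsection{Local estimates for $T_a$}
The next lemma uses the classical device of freezing the $x$ variable.

\begin{lemma}\label{freeze}
Let $0<M<\mu$, $|b|_k\le1$, and $b(x,\xi)=0$ for $|\xi|>2^{k+2}$. Then $|T_bg|\lesssim\Lambda_k^{1/2}E_kg$. If moreover $n\ge\rho_k$ and each $b(\cdot,\xi)$ has spectrum in $\{|\zeta|\le2^{n+1}\}$, then
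\[
\|T_bg\|_{2,P}\lesssim2^{(n-\rho k)d/2}\inf_PE_kg\qquad(P\in\D_n).
\]
\end{lemma}

\begin{proof}
Translate the point at which $E_kg$ is evaluated to the origin, and dilate by $2^{\rho k}$. Then $E_kg(0)$ becomes comparable to $\|\widehat g\|_{H^{-M}}$, where $H^s$ is the $L^2$-Sobolev space. Each $b(z,\cdot)$ has norm at most $1$ in $B_\infty^{\mu,\infty}$, so it is a pointwise multiplier of $H^{\pm M}$ with norm $\lesssim1$ \cite[2.8.2]{Tr}. It is supported in a ball of volume $\approx\Lambda_k$. Multiplying it by a cutoff to that ball, we get $\|b(0,\cdot)\|_{H^M}\lesssim\Lambda_k^{1/2}$. The first claim follows by duality.

The cube $P$ now contains $0$ and has side $\ell=2^{\rho k-n}\le2$. Put $U(z,x):=(b(z,\cdot)\widehat g)^\vee(x)$. The multiplier property and Bernstein's inequality in $z$ give $\int_P|\partial_z^\beta U(z,x)|^2dx\lesssim\ell^{-2|\beta|}\|\widehat g\|_{H^{-M}}^2$. By Sobolev's inequality, for $x\in P$,
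\[
|T_bg(x)|^2=|U(x,x)|^2\lesssim\sum_{|\beta|\le d}\frac{\ell^{2|\beta|}}{|P|}\int_P|\partial_z^\beta U(z,x)|^2dz .
\]
Integrating over $x\in P$ we obtain $\|T_bg\|_{2,P}\lesssim\ell^{-d/2}\|\widehat g\|_{H^{-M}}$.
\end{proof}

\begin{lemma}\label{local}
Let $a$ satisfy \eqref{class}, let $0<M<\mu$, and put $g_{j,k}:=\phi_j*T_af_k$. Then $|T_af_k|\lesssim A_kH_k$, and
\begin{equation}\label{off}
|g_{j,k}|\lesssim2^{-\lambda(\max\{j,k\}-\delta k)}A_k\,|\phi_j|*H_k\qquad(|j-k|\ge3).
\end{equation}
If $2\le w\le\infty$ and $\lambda>d/w$, then
\begin{equation}\label{diag}
\|g_{j,k}\|_{w,P}\lesssim\Gamma_k^{-1/w}A_k\inf_PH_k\qquad(|j-k|\le2,\ P\in\D_{\delta_k}).
\end{equation}
\end{lemma}

\begin{proof}
Since $A_kH_k=2^{km}\Lambda_k^{1/2}E_kf_k$, the first claim follows from Lemma \ref{freeze}. If $|j-k|\ge3$ and $n=\max\{j,k\}-5$, the spectrum of $T_{S_na_k}f_k$ does not meet that of $\phi_j$. So we may replace $a_k$ by $a_k-S_na_k$, which gives \eqref{off}.

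For \eqref{diag} write $a_k=\sum_{n\ge\delta_k}b_n$, where $b_{\delta_k}:=S_{\delta_k}a_k$ and $b_n:=(S_n-S_{n-1})a_k$ for $n>\delta_k$. Apply Lemma \ref{freeze} on the subcubes of $P$ belonging to $\D_n$. For $w=2$ and $w=\infty$, and hence for all $w$ in between,
\[
\|T_{b_n}f_k\|_{w,P}\lesssim2^{-\lambda(n-\delta k)}2^{(n-k)d/w}A_k\inf_PH_k .
\]
Summing in $n$ gives \eqref{diag} with $T_af_k$ in place of $g_{j,k}$. By \eqref{slow}, a translation by $y$ increases this bound by at most $C(1+2^{\rho k}|y|)^M$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Summation over scales}
The following lemma is proved by a standard multilinear expansion. It takes the place of the theorem of \cite{PRS} used in \cite{P}.

\begin{lemma}\label{lac}
Let $r<\infty$, $t>0$ and $c_k\ge0$. Then $\|\{G_k\}\|_{L^r(l^t)}\lesssim\|\{c_k\}\|_{l^r}$ under either of the following hypotheses.
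\begin{enumerate}
\item For some $0<w<r$, $\int|G_j|^{r-w}|G_k|^w\lesssim2^{-\epsilon(k-j)}c_j^{r-w}c_k^w$ whenever $j\le k$.
\item For some fixed $\epsilon>0$ and all $w$ near $r$, $\|G_k\|_{L^w}\lesssim2^{\epsilon k(1/r-1/w)}c_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hypothesis (2) implies (1) with $w=r/2$, because $\|G_jG_k\|_{L^{r/2}}\le\|G_j\|_{L^{w_1}}\|G_k\|_{L^{w_0}}$ for $w_0<r<w_1$ with $1/w_0+1/w_1=2/r$.

Assume (1). We may decrease $t$ so that $n:=r/t$ is an integer at least $2$. For $j=k_1\le\dots\le k_n=k$ write
\[
|G_jG_k|^t=(|G_j|^{r-w}|G_k|^w)^{1/n}(|G_j|^w|G_k|^{r-w})^{1/n}.
\]
H\"older's inequality with $n$ factors gives
\[
\int\prod_i|G_{k_i}|^t\lesssim2^{-\epsilon(k_n-k_1)/n}\prod_ic_{k_i}^t\le2^{-\epsilon(k_n-k_1)/n}\sum_ic_{k_i}^r .
\]
Summing over $k_1\le\dots\le k_n$ bounds $\int(\sum_k|G_k|^t)^n$ by $C\sum_kc_k^r$.
\end{proof}

For lower bounds we use the following observation. Let $r<\infty$ and $y_k\approx2^{\epsilon k}$. Suppose that, for $L$ values of $k$, $|G_k|\gtrsim y_k$ on a set of measure $\gtrsim y_k^{-r}$. Integrating the distribution function gives
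\begin{equation}\label{lower}
\big\|\sup_k|G_k|\big\|_{L^r}\gtrsim L^{1/r}.
\end{equation}

\section{\textbf{Proof of Theorems \ref{main} and \ref{rough}}}\label{pf1}

In this section and the next we prove bounds that hold uniformly for all finite sums $\sum_k\varepsilon_kT_af_k$ with $|\varepsilon_k|\le1$. Since $Y\hookrightarrow S'$, they imply that $\sum_kT_af_k$ converges in $S'$, and the Fatou property gives the bound for the limit. We suppress the $\varepsilon_k$.

It suffices to prove Theorem \ref{rough}. Taking $\lambda$ and $\mu$ large gives Theorem \ref{main} for $m=m_c$. The case $m=m_c-2\epsilon$ then follows from $X\hookrightarrow B_p^{s_1-\epsilon,1}$ and $B_r^{s_2+\epsilon,1}\hookrightarrow Y$.

Fix $M\in(\mu_0,\mu)$ close to $\mu$. The condition $m=m_c$ means that $2^{ks_2}A_k=2^{-k\rho\gamma}\Gamma_k^{1/r_2}$.

\subsection{The terms with $|j-k|\ge3$}
Apply \eqref{conv} with $v=p$ and $w=r$, and put $\sigma':=d(1/r-1/u)$. If $r<1$, then $\sigma'=\sigma>0$. If $r\ge1$, then $\sigma'$ can be any number in $[\sigma,0]$ exceeding $\mu_0-M$. So we can take $\sigma'$ arbitrarily close to $\max\{\sigma,\mu_0-\mu\}$. By \eqref{off} and Lemma \ref{input} (1), $2^{js_2}\|g_{j,k}\|_{L^r}\lesssim2^{\mathcal E(j,k)}\|f\|_X$, where
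\[
\mathcal E(j,k):=(j-k)s_2-\lambda(j-k)_++(\rho k-j)_+\sigma'-k(1-\delta)(\lambda-\lambda_0).
\]
This function is linear between the rays through
\begin{equation}\label{rays}
(j,k)=(0,1),\quad(\rho,1),\quad(1,1),\quad(1,0),
\end{equation}
and by \eqref{reg} it is negative at these four points. Hence $\mathcal E(j,k)\le-\epsilon(j+k)$, and these terms contribute $\lesssim\|f\|_X$.

\subsection{The terms with $|j-k|\le2$}
Fix the difference $j-k$ and put $G_k:=2^{ks_2}g_{j,k}$. Let $c_k:=c_k(v)$, with $v$ as in Lemma \ref{input} (3) and close to $p$. Since $q^*\le t^*$, it is enough to show that
\begin{equation}\label{goal}
\|\{G_k\}\|_\Y\lesssim\|\{c_k\}\|_{l^{t^*}},
\end{equation}
where $G_k$ occupies the $j$-th place. By \eqref{diag} and \eqref{Hw},
\begin{align}
\|G_k\|_{w,P}&\lesssim\Gamma_k^{1/r_2-1/w}\inf_Ph_k\qquad(P\in\D_{\delta_k},\ w\ge2,\ \lambda>d/w),\label{G}\\
\|h_k\|_{L^w}&\lesssim2^{\rho kd(1/r-1/w)}c_k.\label{h}
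\end{align}
The second bound holds for $w\ge r$. If $p<r<\infty$ it also holds for $w$ slightly below $r$, because $M>\mu_0$.

In particular $\|G_k\|_{L^r}\lesssim c_k$. This proves \eqref{goal} when $Y=B$ or $t^*=\min\{r,t\}$. Four cases with $Y=F$ and $t<t^*=r$ remain. In the rest of this section $j$ is a free index.

\subsubsection*{The case $2<r<\infty$}
Choose $2\le w<r$ with $\lambda>d/w$, and let $j\le k$. We have $|G_j|\lesssim\Gamma_j^{1/r}h_j$, and $h_j$ is comparable to a constant on each cube of $\D_{\delta_k}$. By \eqref{G},
\[
\int|G_j|^{r-w}|G_k|^w\lesssim(\Gamma_j/\Gamma_k)^{1-w/r}\int h_j^{r-w}h_k^w\lesssim2^{-\epsilon(k-j)}c_j^{r-w}c_k^w .
\]
Apply Lemma \ref{lac} (1).

\subsubsection*{The case $r=\infty$}
Choose a finite $w\ge\max\{2,t\}$ with $\lambda>d/w$. For $i\ge0$, $R\in\D_i$ and $k\ge i-2$, \eqref{G} gives
\[
\|G_k\|_{t,R}\le\|G_k\|_{w,R}\lesssim2^{-(k-\max\{i,\delta k\})d/w}c_k\lesssim2^{-(1-\delta)(k-i)d/w}c_k .
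\]
Summing the $t$-th powers in $k$ proves \eqref{goal}.

\subsubsection*{The case $p<r<2$, $\rho>0$}
For $w$ near $r$, \eqref{G} with exponent $2$ gives $\|G_k\|_{L^w}\lesssim\|h_k\|_{L^w}$. Apply \eqref{h} and Lemma \ref{lac} (2).

\subsubsection*{The case $p<r=2$, $0<\rho<\delta$}
Let $j\le k$. For $Q\in\D_{\rho_k}$ put $x_Q:=\|G_j\|_{L^2(Q)}$ and $y_Q:=\|G_k\|_{L^2(Q)}$. By \eqref{G} and \eqref{h}, $\|x\|_{l^2}\lesssim c_j$, and $\|y\|_{l^w}\lesssim c_k$ for some $1<w<2$. We also have $\|h_j\|_{L^\infty}^2\lesssim2^{\rho jd}c_j^2$, so \eqref{G} with exponents $\infty$ and $2$ gives
\[
x_Q^2\lesssim c_j^2\,2^{\rho jd}\min\big\{\Gamma_j2^{-\rho kd},\ 2^{-\rho kd}+2^{-\delta jd}\big\}\lesssim2^{-\epsilon(k-j)}c_j^2 .
\]
Here the first entry is used when $j\le\rho(k-j)/2$, and the second otherwise. Since $w'>2$, it follows that
\[
\int|G_jG_k|\le\|x\|_{l^{w'}}\|y\|_{l^w}\lesssim2^{-\epsilon(k-j)}c_jc_k .
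\]
Lemma \ref{lac} (1) finishes the proof.

\section{\textbf{Proof of Theorem \ref{forbidden}}}\label{pf2}

Now $\lambda$, $\mu$ and $M$ may be taken as large as needed. Put $\tau:=\max\{s_2,\rho s_2,\rho\sigma\}$, so that
\begin{equation}\label{Ak}
A_k=2^{k(m-m_c-\tau-\rho\gamma)}.
\end{equation}
By Lemma \ref{local}, for all $j$ and $k$,
\begin{equation}\label{pt}
|g_{j,k}|\lesssim2^{-\lambda(j-k)_+}A_k\,|\phi_j|*H_k .
\end{equation}
Using \eqref{conv} with $(v,u,w)=(p,p_1,r)$ we obtain
\begin{gather*}
2^{js_2}\|g_{j,k}\|_{L^r}\lesssim2^{k(m-m_c)+\mathcal E(j,k)}c_k(p),\\
\mathcal E(j,k):=js_2-\lambda(j-k)_++(\rho k-j)_+\sigma-k\tau .
\end{gather*}
The values of $\mathcal E$ at the points \eqref{rays} are $\rho\sigma-\tau$, $\rho s_2-\tau$, $s_2-\tau$ and $s_2-\lambda$. If $m<m_c$, the whole exponent is therefore at most $-\epsilon(j+k)$, and we are done. Let $m=m_c$, and let $c_k:=c_k(v)$ with $v$ as in Lemma \ref{input} (3). Then \eqref{h} holds for all $w\ge v$.

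\subsection{The cases (a), (b) and (c)}
In case (c) we have $\mathcal E(j,k)\le-\epsilon j$. By (Low) and Lemma \ref{input} (2),
\begin{equation}\label{lowest}
2^{js_2}\Big\|\sum_k|g_{j,k}|\Big\|_{L^r}\lesssim2^{-\epsilon j}\|\{c_k(p)\}\|_{l^{\min\{1,r\}}}\lesssim2^{-\epsilon j}\|f\|_X ,
\end{equation}
which suffices.

In cases (a) and (b) we have $\tau=s_2>0$. Consider first $j<\rho k$. There $\mathcal E\le-\epsilon(j+k)$ in case (a). In case (b), $\mathcal E=j(s_2-\sigma)\le-\epsilon j$, and we argue as in \eqref{lowest}.

For $j\ge\rho k$, \eqref{pt} gives $2^{js_2}|g_{j,k}|\lesssim2^{-\epsilon|j-k|}h_k$ pointwise. So we must bound $\{h_k\}$ in $l^t(L^r)$ if $Y=B$, and it suffices to bound it in $L^r(l^t)$ if $Y=F$. Outside the exception in (High), this norm is $\lesssim\|\{c_k\}\|_{l^{t^*}}\lesssim\|f\|_X$. This follows from \eqref{h}, together with Lemma \ref{lac} (2) when $Y=F$, $p<r<\infty$ and $\rho>0$. In the exceptional case $h_k=H_k$ and we use Lemma \ref{input} (4). If $p<r$ there, then $\rho=0$ and $\|\{H_k\}\|_{l^t}$ is comparable to a constant on unit cubes, so its $L^r$ norm is controlled by its $L^p$ norm.

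\subsection{The cases (d), (e) and (g)}
Here we only use $|T_af|\lesssim H:=\sum_kA_kH_k$. Note that (Zero) implies $F_r^{0,2}\hookrightarrow Y$ when $s_2=0$.

In case (d), $A_k=1$ and $\|H\|_{L^r}\lesssim\|\{c_k(p)\}\|_{l^{\min\{1,r\}}}\lesssim\|f\|_X$. This suffices for $r>1$. For $r\le1$, \eqref{slow} shows that $CH$ also dominates the local maximal function of $T_af$, so $\|T_af\|_{h^r}\lesssim\|f\|_X$.

In case (e), $r>p_1$ and $H=\sum_kh_k$. If $r<\infty$, Lemma \ref{lac} (2) gives $\|H\|_{L^r}\lesssim\|\{c_k\}\|_{l^r}$. If $r=\infty$, then $\|H\|_{L^\infty}\lesssim\|\{c_k\}\|_{l^1}$. Conclude by $L^r\hookrightarrow Y$.

In case (g), $A_k=2^{-\rho kd(1/p-1/p_1)}$, and \eqref{Hw} gives $\|H\|_{L^{p_1}}\lesssim\sum_kc_k(p)\lesssim\|f\|_X$.

\subsection{The case (f)}
Again $r>p_1$. Choose $v$ close to $p$, and $w<r$ with $1/w$ close to $1/r$, so that
\[
u:=\max\{v,1\}<w,\qquad s':=s_2+d/w-d/r<0,\qquad s'>d(1/w-1/u).
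\]
By \eqref{Ak}, \eqref{pt} and \eqref{conv},
\[
2^{js'}\|g_{j,k}\|_{L^w}\lesssim2^{(j-\rho k)s'+(\rho k-j)_+d(1/w-1/u)}c_k\le2^{-\epsilon|j-\rho k|}c_k .
\]
Since $\rho>0$, the matrix $(2^{-\epsilon|j-\rho k|})$ is bounded on $l^{q^*}$. Thus $T_a$ maps $X$ into $B_w^{s',q^*}$, which embeds into $Y$ by \eqref{franke}.

\section{\textbf{Proof of Theorems \ref{sharp} and \ref{sharp2}}}\label{examples}

Assume the hypothesis of Theorem \ref{sharp}. Apply the uniform boundedness principle to the maps $a\mapsto T_af\in Y$, where $f\in S$ and $\|f\|_X\le1$. It shows that $C_a$ can be taken uniform on bounded subsets of $\Sy^m_{\rho,\delta}$.

Fix $\eta\in S$ with spectrum in $\{|\xi|\le1/8\}$ such that $\eta\ge0$, $\eta\ge1$ on $[-1,1]^d$, and $\eta(z_0)=0$ at some point $z_0$. A sum of $L$ widely separated translates of $\eta$ is fixed by the operator with symbol $\widehat{\phi_0}(\xi)$. Hence $L^{1/r}\lesssim L^{1/p}$, and so $p\le r$.

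Let $\mathbf e:=(1,0,\dots,0)$ and $e_k(x):=e(2^k\langle\mathbf e,x\rangle)$. We call $\{3/4\le2^{-k}|\xi|\le5/4\}$ the $k$-th block. On it $\widehat{\phi_k}=1$ and all other $\widehat{\phi_j}$ vanish.

\subsection{Test symbols}
Our symbols are sums of modulated bumps, as in \cite{Ho,Ro,GZ}. Let $0\le\chi\le1$ be smooth, supported in $(-1/2,1/2)^d$, and equal to $1$ on $[-1/4,1/4]^d$. For integers $0\le i\le n$ put
\begin{align*}
W_{n,i}(y)&:=2^{-(n+i)d/2}\int\chi(2^{-n}\xi)e\big(2^{-n-i}|\xi|^2+\langle\xi,y\rangle\big)d\xi,\\
\Pi_{n,i}(y)&:=2^{-(n+i)d/2}\sum_{\nu\in\Z^d}\chi(2^{-n}\nu)e\big(2^{-n-i}|\nu|^2+\langle\nu,y\rangle\big).
\end{align*}
Fix $N$ large. By stationary phase and Poisson summation,
\[
|W_{n,i}(y)|\lesssim(1+2^i|y|)^{-N},\qquad|\Pi_{n,i}(y)|\lesssim\omega_i(y):=(1+2^i\operatorname{dist}(y,\Z^d))^{-N}.
\]
By Parseval's identity the mean of $|\Pi_{n,i}|^2$ is $\approx2^{-id}$. Combined with the upper bound, this shows that for suitable constants $c,C>0$,
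\begin{equation}\label{big}
\big|\{y\in[-1/2,1/2]^d:|y|\le C2^{-i},\ |\Pi_{n,i}(y)|\ge c\}\big|\gtrsim2^{-id}.
\end{equation}

Put $n_k:=k-\rho_k-d-5$, $n_k':=k-\delta_k-d-7$, and $V_k(x):=\Pi_{n_k,n_k}(2^{\rho_k}x)$. Let $\K$ be a finite set of large integers. For $k\in\K$ let $\eta_k\in S$ have spectrum in $\{|\xi|\le2^{\rho_k-3}\}$, and set
\[
\Phi:=\sum_{k\in\K}2^{-ks_1}\Lambda_k^{1/p_2}e_k\eta_kV_k .
\]
We say that the family $\{\eta_k\}$ has \emph{cost} $\mathcal C$ if $\Phi=\mathfrak m(D)f$, where $f\in S$, $\|f\|_X\lesssim\mathcal C$, and $|\partial^\alpha\mathfrak m(\xi)|\lesssim_\alpha(1+|\xi|)^{-\rho|\alpha|}$. Implicit constants are independent of $\K$ and of the family.

\begin{lemma}\label{out}
Suppose that $\{\eta_k\}$ has cost $\mathcal C$.
\begin{enumerate}
\item Let $\delta<1$. Let $i_k=0$ if $r<2$, $i_k=n_k'$ if $r>2$, and $0\le i_k\le n_k'$ if $r=2$. With $v_k(x):=2^{i_kd/r}\Pi_{n_k',i_k}(2^{\delta_k}x)$,
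\begin{equation}\label{t1}
\|\{2^{k(m-m_c-\rho\gamma)}\eta_kv_k\}_{k\in\K}\|_\Y\lesssim\mathcal C .
\end{equation}
\item Let $\delta=1$. If $|b_k|\lesssim1$ and $b_k$ has spectrum in $\{|\xi|\le2^k\}$, then
\begin{equation}\label{t2}
\Big\|\sum_{k\in\K}A_k\eta_kb_k\Big\|_Y\lesssim\mathcal C .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\partial^\beta a_{k,\nu}|\lesssim_\beta2^{\delta k|\beta|}$, and let
\[
a(x,\xi):=\sum_{k\in\K}2^{km}\sum_{|\nu|_\infty\le2^{n_k-2}}a_{k,\nu}(x)\chi\big(2^{-\rho_k}(\xi-2^k\mathbf e)-\nu\big).
\]
Then $a\mathfrak m$ stays in a bounded subset of $\Sy^m_{\rho,\delta}$, so $\|T_a\Phi\|_Y\lesssim\mathcal C$. The condition on the spectrum of $\eta_k$ gives the exact formula
\[
T_a\Phi=\sum_kA_ke_k\eta_k\Sigma_k,\qquad \Sigma_k(x):=2^{-n_kd}\sum_{|\nu|_\infty\le2^{n_k-2}}a_{k,\nu}(x)e\big(4^{-n_k}|\nu|^2+2^{\rho_k}\langle\nu,x\rangle\big).
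\]

For (2), let $a_{k,\nu}$ be $b_k\overline{e_k}\,e(-2^{\rho_k}\langle\nu,x\rangle)$ times a bounded constant, chosen so that $e_k\Sigma_k=b_k$.

For (1), put $J:=2^{\delta_k-\rho_k}$ and define $\nu'\in\Z^d$ by $\nu\in J\nu'+\{0,\dots,J-1\}^d$. Take
\[
a_{k,\nu}(x):=\chi(2^{-n_k'}\nu')\,e\big(2^{-n_k'-i_k}|\nu'|^2-4^{-n_k}|\nu|^2+2^{\rho_k}\langle J\nu'-\nu,x\rangle\big).
\]
This is independent of $x$ if $\delta=\rho$. Each $\nu'$ with $\chi(2^{-n_k'}\nu')\ne0$ arises from exactly $J^d$ indices $\nu$. Hence
\[
\Sigma_k(x)=2^{-n_kd}J^d2^{(n_k'+i_k)d/2}\Pi_{n_k',i_k}(2^{\delta_k}x),
\]
which is $\Gamma_k^{-1/r_2}v_k$ times a constant $\approx1$. The spectrum of $e_k\eta_kv_k$ lies in the $k$-th block, and $2^{ks_2}A_k\Gamma_k^{-1/r_2}=2^{k(m-m_c-\rho\gamma)}$. This proves \eqref{t1}.
\end{proof}

\subsection{Three families}
Let $L=\#\K$ be a power of $2^d$. We use the following families.
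\begin{itemize}
\item[(I)] $\eta_k(x)=2^{\rho kd/p}\eta(2^{\rho_k}(x-x_k))$, where the points $x_k\in\Z^d$ are sufficiently far apart.
\item[(II)] For $\rho>0$, the same functions with $x_k=0$ and $\K=\{K+1,\dots,K+L\}$. Here $K$ is large in terms of $L$, and we put $j_0:=\rho_{K+L}\le K-d-7$.
\item[(III)] $\eta_k=\eta$, with a suitable set $\K$.
\end{itemize}
Let $q_{II}:=\max\{q,2\}$ if $X=F$ and $p=2$, and $q_{II}:=q_0$ otherwise. Let $q_{III}:=\max\{q,2\}$ if $X=F$ and $p\ge2$, and $q_{III}:=q_0$ otherwise.

\begin{lemma}\label{cost}
The families \textup{(I), (II), (III)} have cost $L^{1/q_0}$, $L^{1/q_{II}}$, $L^{1/q_{III}}$, respectively. For $L=1$ the element of $\K$ may be any large integer.
\end{lemma}

\begin{proof}
For $0\le i_k\le n_k$, $y_k\in\R^d$ and $z\in\{0,z_0\}$, let
\[
f(x):=\sum_k2^{-ks_1}\Lambda_k^{1/p_2-1/2}2^{i_kd/2}e_k(x)\eta_k(x+2^{-\rho_k}z)\Pi_{n_k,i_k}(2^{\rho_k}x-y_k).
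\]
Comparing Fourier coefficients we see that $\Phi=\mathfrak m(D)f$, where $\mathfrak m$ is a combination, with bounded coefficients, of the disjointly supported bumps
\[
\chi(\zeta)e(-\langle z,\zeta\rangle),\qquad\zeta=2^{-\rho_k}(\xi-2^k\mathbf e)-\nu,\quad|\nu|_\infty<2^{n_k-1}.
\]
So every family has cost
\begin{equation}\label{basic}
\|\{\eta_k(\cdot+2^{-\rho_k}z)u_k\}\|_\X,\qquad u_k(x):=\Lambda_k^{1/p_2-1/2}2^{i_kd/2}\omega_{i_k}(2^{\rho_k}x-y_k).
\end{equation}
Unless stated otherwise we take $z=y_k=0$, with $i_k=n_k$ if $p<2$ and $i_k=0$ if $p\ge2$. If $p\ge2$, then $u_k\le1$. If $p<2$ and $w$ is near $p$, the $L^w$ mean of $u_k$ over a period is $\lesssim\Lambda_k^{1/p-1/w}$. Thus $\|\eta_ku_k\|_{L^p}\lesssim1$ for all three families. This proves the lemma for $X=B$, and also for (I) on letting the distances between the $x_k$ tend to infinity. Let now $X=F$.

\emph{Family} (II). For $p<\infty$ we have $\|\eta_ku_k\|_{L^w}\lesssim2^{\epsilon k(1/p-1/w)}$, with $\epsilon=d$ if $p<2$ and $\epsilon=\rho d$ if $p\ge2$. Lemma \ref{lac} (2) gives the cost $L^{1/p}$. For $p=\infty$ take $z=z_0$. The cost is then $1$, because $\eta(2^{\rho_k}x+z_0)\lesssim\min\{2^{\rho_k}|x|,(2^{\rho_k}|x|)^{-1}\}$.

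For $p=2<q$ we use instead
\[
f:=\sum_k2^{-ks_1}2^{j_0d/2}e_kW_{k-d-3,\,j_0},\qquad\|f\|_X\lesssim L^{1/q}.
\]
On the spectrum of $\eta_kV_k$, the Fourier transform of $2^{j_0d/2}W_{k-d-3,j_0}$ equals $C2^{-kd/2}e(2^{d+3-k-j_0}|\xi|^2)$. The derivatives of order $\alpha$ of the Fourier transform of $\Lambda_k^{1/2}\eta_kV_k$ are $\lesssim2^{-kd/2-\rho k|\alpha|}$. Since $\rho_k\le j_0\le k$, the quotients of these two transforms, shifted by $2^k\mathbf e$, add up to an admissible $\mathfrak m$.

\emph{Family} (III). For $p<2$ use $\|\eta u_k\|_{L^w}\lesssim\Lambda_k^{1/p-1/w}$ and Lemma \ref{lac} (2). For $p,q\ge2$ use $u_k\le1$. For $q<2\le p$ we concentrate each term on a set of density $1/L$, in the spirit of \cite{CS}. Write $L=2^{id}$ and take $i_k=i$. With $\Omega_k(x):=\omega_i(2^{\rho_k}x-y_k)^q$, we must show that $\|\{\eta\,\Omega_k^{1/q}\}\|_\X\lesssim1$.

If $\rho=0$, let $y_k$ run through $2^{-i}\Z^d/\Z^d$. Then $\sum_k\Omega_k\lesssim1$.

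If $\rho>0$, take $y_k=0$, and take $\K$ so sparse that $\rho_{k'}\ge k$ whenever $k<k'$ in $\K$. We have $\Omega_k\le1$, and its mean over a period is $\lesssim1/L$. A cube $R\in\D_j$ is a union of periods for all $k\ge j$ in $\K$ except possibly the first. Hence
\begin{equation}\label{carl}
\frac1{|R|}\int_R\sum_{k\ge j}\Omega_k\lesssim1,
\end{equation}
which settles $p=\infty$. For $p<\infty$, note that $\Omega_k$ is comparable to a constant on each cube of $\D_k$. Expand $(\sum_k\Omega_k)^n$ over $k_1\le\dots\le k_n$, and apply \eqref{carl} successively to the sums over $k_n,k_{n-1},\dots,k_1$. This gives $\int_R(\sum_k\Omega_k)^n\lesssim_n1$ for every $R\in\D_0$ and every $n$, which suffices since $\eta\in S$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}; the case $\delta<1$}
By \eqref{big}, $|v_k|\gtrsim2^{i_kd/r}$ on a proportion $\gtrsim2^{-i_kd}$ of each period. Hence $\|2^{-k\rho\gamma}\eta_kv_k\|_{L^r}\gtrsim1$ for (I) and (II), and for (III) when $\rho\gamma=0$. Since $Y\hookrightarrow B_r^{s_2,\infty}$, \eqref{t1} with $L=1$ gives $m\le m_c$. Let $m=m_c$. Family (I) gives $L^{1/t_0}\lesssim L^{1/q_0}$, so $q_0\le t_0$.

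Suppose that $\rho\gamma=0$. Then $q^*=\max\{q_0,q_{III}\}$. If $r<2$, then $q^*=q_0\le t_0$. If $r\ge2$, use (III) with $i_k=n_k'$. The left side of \eqref{t1} is then $\gtrsim L^{1/t_0}$, by \eqref{lower} when $Y=F$ and $r<\infty$. So again $q^*\le t_0$.

If moreover $t^*\ne t_0$, then $Y=F$, $t^*=t<r\le2$ and $q^*=q_{III}$. Use (III) with $i_k=0$. By H\"older's inequality on the unit cube, the left side of \eqref{t1} is at least $(\sum_k\int_{[0,1]^d}|v_k|^t)^{1/t}\gtrsim L^{1/t}$. Thus $q^*\le t$.

Suppose that $\rho\gamma>0$. Then $q^*=q_{II}$. Use (II), with $i_k=0$ for $r\le2$ and $i_k=n_k'$ for $r>2$. As before, now applying \eqref{lower} with $y_k=2^{(\rho k+i_k)d/r}$, we get $q^*\le t_0$.

If moreover $t^*\ne t_0$, then $Y=F$, $t^*=t<r=2$ and $\delta=\rho$. Use (II) with $i_k=j_0-\rho_k$. By \eqref{big}, each $2^{-k\rho\gamma}\eta_k|v_k|$ is $\gtrsim2^{j_0d/2}$ on a fixed proportion of the same ball $\{|x|\le C2^{-j_0}\}$. H\"older's inequality on this ball shows that the left side of \eqref{t1} is $\gtrsim L^{1/t}$. Thus $q^*\le t^*$ in all cases.

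\subsection{Proof of Theorem \ref{sharp}; the case $\delta=1$}
We use \eqref{t2} and \eqref{Ak}. The three entries of $\tau=\max\{s_2,\rho s_2,\rho\sigma\}$ correspond to the output frequencies $2^k$, $2^{\rho k}$ and $1$. At least one of the first three steps below applies, and each of them gives $m\le m_c$.

\subsubsection*{Step 1: $\tau=s_2$}
Take $b_k=e_k$. Then \eqref{t2} becomes \eqref{t1} with $v_k=1$, so $m\le m_c$. For $m=m_c$ we obtain:
\begin{itemize}
\item $q_0\le t_0$, from (I);
\item $q_{III}\le t$ if $\rho\gamma=0$, from (III);
\item $q_{II}\le t_0$ if $\rho>0$, from (II) and \eqref{lower};
\item $q_{II}\le t$ if $\rho>0$ and $r=\infty$, from (II), because all $2^{-k\rho\gamma}\eta_k$ are at least $1$ on $[0,2^{-j_0})^d$.
\end{itemize}
These inequalities imply (High). If $\rho\gamma>0$, then $q^*=q_{II}$ and we use the last two. Let $\rho\gamma=0$. In the exceptional case (High) is the second inequality. If $Y=B$, $X=B$ or $p<2$, it follows from the first two. What remains is $X=F$, $Y=F$, $\rho>0$ and $p=r\in\{2,\infty\}$. For $p=2$ use the second and third inequalities, and for $p=\infty$ use the fourth. So (High) is necessary in the ranges (a) and (b).

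\subsubsection*{Step 2: $\tau=\rho s_2$ and $\rho>0$}
Take $b_k=e_{\rho_k}$ and family (II). The spectrum of $e_{\rho_k}\eta_k$ lies in the $\rho_k$-th block, and
\[
2^{\rho_ks_2}A_k\eta_k(x)\approx2^{k(m-m_c)}2^{\rho_kd/r}\eta(2^{\rho_k}x).
\]
At most $1+1/\rho$ terms share a block, and they do not cancel. Hence $m\le m_c$, and for $m=m_c$ we get $q_{II}\le t_0$ by \eqref{lower}. In the range (f) we have $q_{II}=q^*$, so this is the required condition.

\subsubsection*{Step 3: $\tau=\rho\sigma$}
Take $b_k=1$. Use (III) if $p\ge1$ or $\rho=0$, and (II) otherwise. Up to a constant $\approx2^{k(m-m_c)}$, the function $A_k\eta_k$ is $\eta$ in the first case and $2^{\rho_kd}\eta(2^{\rho_k}\cdot)$ in the second. Pairing with a fixed Gaussian gives $\sum_{k\in\K}2^{k(m-m_c)}\lesssim\mathcal C$. Hence $m\le m_c$. For $m=m_c$ we get $q_{III}\le1$ or $q_{II}\le1$, and either one implies $q_0\le1$.

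If $r<1$, use also (I). The functions $\phi_0*(A_k\eta_k)$ have $L^r$ norm $\gtrsim1$ and are centered far apart, so $q_0\le r$. Thus (Low) is necessary in the ranges (b), (c), (d) and (g).

In the remaining steps $m=m_c$.

\subsubsection*{Step 4: the embedding in \textup{(g)}}
Let $p\ge1$, so that $A_k=1$. Let $g\in S$ have compact spectrum, and take $\K=\{k\}$, $\eta_k=g$ and $b_k=1$. By \eqref{basic}, $\|g\|_Y\lesssim\|gu_k\|_{L^p}$ for large $k$. The period of $u_k$ tends to zero, so $\|g\|_Y\lesssim\|g\|_{L^p}$. The Fatou property gives $L^p\hookrightarrow Y$.

Let $p<1$. By Step 3 the functions $2^{\rho_kd}\eta(2^{\rho_k}\cdot)$ are bounded in $Y$, so $Y$ contains the Dirac mass. Since $s_2=d/r-d$, we have $2^{js_2}\|\phi_j\|_{L^r}\approx1$. In view of \eqref{lower}, $Y$ must be $B_r^{s_2,\infty}$ or $F_\infty^{s_2,t}$. In both cases $L^1\hookrightarrow B_1^{0,\infty}\hookrightarrow Y$, by \eqref{franke} if $r>1$.

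\subsubsection*{Step 5: the condition on $q^*$ in \textup{(e)}}
Take family (II) and $b_k=e_K$ for all $k$. The whole sum in \eqref{t2} has spectrum in the $K$-th block, so
\[
\Big\|\sum_k2^{\rho kd/r}\eta(2^{\rho_k}\cdot)\Big\|_{L^r}\lesssim L^{1/q^*}.
\]
The left side is $\gtrsim L^{1/r}$ if $r<\infty$, and at least $L$ if $r=\infty$.

\subsubsection*{Step 6: \textup{(Zero)} in \textup{(d)} and \textup{(e)}}
Let $U=U_0+U_1+\dots+U_L$ be a trigonometric polynomial with $|U|\lesssim1$. Suppose that $U_0$ is constant and that the $\eta U_\ell$, $\ell\ge1$, have spectra in distinct blocks of positive index. Take (I) with one large $k$, $x_k=0$ and $b_k(x)=U(2^{\rho_k}x)$. After rescaling and restricting to $[0,1]^d$, \eqref{t2} gives
\[
\|\{U_\ell\}_{\ell\ge1}\|_{l^t(L^r)}\lesssim1\ \text{ if }Y=B,\qquad\|\{U_\ell\}_{\ell\ge1}\|_{L^{\min\{r,t\}}(l^t)}\lesssim1\ \text{ if }Y=F .
\]

First let $U$ be the classical Riesz product $\prod_{\ell=1}^L(1+\beta_\ell)$, where $\beta_\ell(x):=\sqrt{-1}\,L^{-1/2}\cos(2\pi\,32^\ell\langle\mathbf e,x\rangle)$. Put $U_0:=1$ and $U_\ell:=\beta_\ell\prod_{\ell'<\ell}(1+\beta_{\ell'})$. Then $|U|\le2$, $|U_\ell|\ge|\beta_\ell|$, and $\eta U_\ell$ has spectrum in the $5\ell$-th block. For $t<\infty$ the function $\sum_\ell|\beta_\ell|^t$ is at most $L^{1-t/2}$ and has mean $\approx L^{1-t/2}$, so it is of this size on a set of measure $\gtrsim1$. For both types of $Y$ we get $L^{1/t-1/2}\lesssim1$, and so $t\ge2$.

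Next let $L=2^{id}$, $U_0:=0$ and $U_\ell:=e_{i+d+2+\ell}\,\Pi_{i,i}(\cdot-y_\ell)$, where $y_\ell$ runs through $2^{-i}\Z^d/\Z^d$. Then $|U|\lesssim1$, and $\|U_\ell\|_{L^r([0,1]^d)}\gtrsim L^{-1/r}$ by \eqref{big}. Hence $t\ge r$ if $Y=B$. This completes the proof of Theorem \ref{sharp}.

\subsection{Proof of Theorem \ref{sharp2}}
Let $0\le\rho'\le\rho$ and $\delta\le\delta'\le1$. Rescaling in \eqref{class} shows that
\[
\Sy^{m'}_{\rho',\delta'}\subset\Sy^m_{\rho,\delta}(\lambda,\mu),\qquad m':=m-\mu(\rho-\rho')-\lambda(\delta'-\delta).
\]
By Theorem \ref{sharp}, $m'$ is at most the critical order of type $(\rho',\delta')$. Since $\mu_0=d/p_2-\gamma$, we have $m=s_1-s_2-d/p_2+\rho\mu_0+(1-\delta)\lambda_0$. Therefore
\[
(\rho-\rho')(\mu-\mu_0)+(\delta'-\delta)(\lambda-\lambda_0)\ge
\begin{cases}0&\text{if }\delta'<1,\\ \max\{s_2,\rho's_2,\rho'\sigma\}-s_2&\text{if }\delta'=1.\end{cases}
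\]
The choice $(\rho',\delta')=(0,\delta)$ gives $\mu\ge\mu_0$. The choices $(\rho,1)$ and $(0,1)$ give $\lambda\ge\lambda_0$ and the lower bound for $s_2$.

Finally, $a(x,\xi):=\widehat{\phi_0}(\xi)\sum_{j\ge1}2^{-j\lambda}e_j(x)$ satisfies \eqref{class}, and $T_a\eta=\sum_j2^{-j\lambda}e_j\eta$ belongs to $Y$ only if $s_2\le\lambda$.

\section{\textbf{Additional remarks}}\label{last}

We have not treated $\rho=1$. There $\Lambda_k=1$, and the gain in Lemma \ref{input} (2) disappears. For operators of type $(1,1)$ we refer to \cite{Jo,P1}. For symbols of finite regularity, we do not decide the cases of equality in \eqref{reg}, and Theorem \ref{sharp2} does not cover $\rho=0$.

\begin{thebibliography}{99}

\bibitem{AH} J. \'Alvarez and J. Hounie, \emph{Estimates for the kernel and continuity properties of pseudo-differential operators}, Ark. Mat. 28 (1990), 1--22.

\bibitem{CV} A. P. Calder\'on and R. Vaillancourt, \emph{A class of bounded pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. 69 (1972), 1185--1187.

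\bibitem{CS} M. Christ and A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. 93 (2006), 447--473.

\bibitem{Fe} C. Fefferman, \emph{$L^p$ bounds for pseudo-differential operators}, Israel J. Math. 14 (1973), 413--417.

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{GZ} J. Guo and X. Zhu, \emph{Some notes on endpoint estimates for pseudo-differential operators}, arXiv:2201.10724.

\bibitem{Ho} L. H\"ormander, \emph{On the $L^2$ continuity of pseudo-differential operators}, Comm. Pure Appl. Math. 24 (1971), 529--535.

\bibitem{Hou} J. Hounie, \emph{On the $L^2$ continuity of pseudo-differential operators}, Comm. Partial Differential Equations 11 (1986), 765--778.

\bibitem{IMS} A. Israelsson, T. Mattsson and W. Staubach, \emph{Boundedness of Fourier integral operators on classical function spaces}, arXiv:2302.00312.

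\bibitem{Jo} J. Johnsen, \emph{Domains of pseudo-differential operators: a case for the Triebel--Lizorkin spaces}, arXiv:1702.01070.

\bibitem{KMT} T. Kato, A. Miyachi and N. Tomita, \emph{Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type on $L^2\times L^2$}, J. Pseudo-Differ. Oper. Appl. 12 (2021).

\bibitem{KS} C. E. Kenig and W. Staubach, \emph{$\Psi$-pseudodifferential operators and estimates for maximal oscillatory integrals}, Studia Math. 183 (2007), 249--258.

\bibitem{Ma} J. Marschall, \emph{Nonregular pseudo-differential operators}, Z. Anal. Anwendungen 15 (1996), 109--148.

\bibitem{Mi} A. Miyachi, \emph{Estimates for pseudo-differential operators with exotic symbols}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 81--110.

\bibitem{PS} L. P\"aiv\"arinta and E. Somersalo, \emph{A generalization of the Calder\'on-Vaillancourt theorem to $L^p$ and $h^p$}, Math. Nachr. 138 (1988), 145--156.

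\bibitem{P} B. J. Park, \emph{On the boundedness of pseudo-differential operators on Triebel-Lizorkin and Besov spaces}, arXiv:1602.08811.

\bibitem{P0} B. J. Park, \emph{Boundedness of pseudo-differential operators of type $(0,0)$ on Triebel-Lizorkin and Besov spaces}, arXiv:1809.01806.

\bibitem{P1} B. J. Park, \emph{Sharp estimates for pseudo-differential operators of type $(1,1)$ on Triebel-Lizorkin and Besov spaces}, arXiv:1710.00476.

\bibitem{Pm} B. J. Park, \emph{Some maximal inequalities on Triebel-Lizorkin spaces for $p=\infty$}, arXiv:1710.01400.

\bibitem{PRS} M. Pramanik, K. M. Rogers and A. Seeger, \emph{A Calder\'on-Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. 202 (2011), 1--15.

\bibitem{Ro} L. Rodino, \emph{On the boundedness of pseudo differential operators in the class $L^m_{\rho,1}$}, Proc. Amer. Math. Soc. 58 (1976), 211--215.

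\bibitem{Su} M. Sugimoto, \emph{Pseudo-differential operators on Besov spaces}, Tsukuba J. Math. 12 (1988), 43--63.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{Vy} J. Vyb\'iral, \emph{A new proof of the Jawerth-Franke embedding}, Rev. Mat. Complut. 21 (2008), 75--82.

\bibitem{W} G. Wang, \emph{Sharp function and weighted $L^p$ estimates for pseudo-differential operators with symbols in general H\"ormander classes}, arXiv:2206.09825.

\end{thebibliography}

\end{document}
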